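\documentclass[abstracton, paper=a4, fontsize=11pt, DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,esint}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\td}{{\tilde\delta}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
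{\Large A Short Derivation of the Transport-Stokes Equation\\[1mm] for Inertialess Sedimenting Particles}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H\"ofer proved that a dilute cloud of many inertialess spheres settling in a Stokes flow is governed by the transport-Stokes equation, with convergence of the locally averaged density in a weighted supremum norm. We give a short, self-contained proof under the same hypotheses, with an explicit error bound. The proof follows a single object, the fluid velocity mollified on a scale below the particle distance. This field is divergence free and uniformly Lipschitz, and up to a constant drift the particles follow its flow. Incompressibility of the flow rules out aggregation, and the field is an approximate fixed point of the contraction that solves the limit equation.
\end{abstract}

\section{Introduction}

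Let $N$ rigid balls $B_i = B_R(\bar X_i)$ of density $\rho_p$ settle, without rotating, under the gravitational acceleration $g$ in a fluid of density $\rho_f$ and viscosity $\mu$. In the absence of inertia, the fluid velocity $\bar v$, the pressure $q$ and the centers $\bar X_i$ obey
\begin{equation}\label{eq:micro}
\begin{gathered}
-\mu\Delta \bar v+\nabla q=\rho_f g,\quad \dv \bar v=0\quad\text{in }\IR^3\setminus\bigcup_i\overline{B_i},
\qquad \bar v(x)\to0\quad\text{as }|x|\to\infty,\\
\bar v=\dot{\bar X}_i\quad\text{in }\overline{B_i},\qquad
-\int_{\partial B_i}\sigma n\dd\mathcal H^2=\frac{4\pi}{3}R^3\rho_p g,\qquad \bar X_i(0)=X_i^0,
\end{gathered}
\end{equation}
with the stress $\sigma=\mu(\nabla\bar v+\nabla\bar v^T)-qI$ and the outer normal $n$ of $B_i$.

Jabin and Otto \cite{JO04} identified the regime in which the particles fall as if they were alone. For dilute clouds in which the interaction does matter, H\"ofer \cite[Theorem 2.7]{Hof18} derived the transport-Stokes equation \eqref{eq:TS} below. The purpose of this paper is a simpler proof of his theorem.

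Later derivations are formulated in Wasserstein distances and build on the method of Hauray \cite{Hau09}. Mecherbet \cite{Mec19} allows closer particles when $NR$ is small. H\"ofer and Schubert obtain rates and Einstein's viscosity correction in \cite{HS21}, where they import the estimate on relative velocities from \cite{Hof18}, and they treat small inertia for $NR\sim1$ in \cite{HS25}. Duerinckx \cite{Due23} considers non-spherical particles under weaker gravity and bounds the gradient of the fluid velocity without the method of reflections. These Wasserstein estimates do not by themselves give the weighted uniform convergence on small scales that is asserted in \cite{Hof18}.

\subsection{Scaling of the interaction}

Set
\[
\phi:=NR^3,\qquad \xi:=\frac1{\sqrt{NR}},\qquad e:=\frac{(\rho_p-\rho_f)g}{\mu},\qquad F:=\frac{4\pi}{3N}e .
\]
An isolated particle falls with velocity $\frac29\xi^2\phi e$, while a cloud of unit size drives a flow of order $\phi$. We therefore pass to $X_i(t):=\bar X_i(t/\phi)$ and $v(t,x):=\phi^{-1}\bar v(t/\phi,x)$, and from now on $B_i=B_R(X_i)$. After subtraction of the hydrostatic pressure, each particle exerts the force $F$ on a fluid of unit viscosity.

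As usual, \eqref{eq:micro} is understood weakly. Let $H$ be the Hilbert space of divergence free fields in $\dot H^1(\IR^3;\IR^3)$, with $\langle u,\psi\rangle:=\int\nabla u:\nabla\psi$. For $X=(X_1,\dots,X_N)$, let $W(X)\subset H$ be the closed subspace of fields that are constant in every $B_i$. By the Riesz theorem, there is exactly one $v$ with
\begin{equation}\label{eq:weak}
v\in W(X),\qquad \langle v,\psi\rangle=\sum_i F\cdot\psi|_{B_i}\quad\text{for all }\psi\in W(X).
\end{equation}
With $V_i(X):=v|_{B_i}$, the rescaled form of \eqref{eq:micro} is
\begin{equation}\label{eq:ODE}
\dot X=V(X),\qquad X(0)=X^0 .
\end{equation}

\subsection{Formulation of the main result}

Along a sequence of initial configurations indexed by $\eps\to0$, we study the rescaled density
\[
\rho_\eps(t,\cdot):=\frac1\phi\sum_i\chi_{B_i(t)} .
\]
Theorem \ref{th:main} states that its averages over small cubes converge to the solution of
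\begin{equation}\label{eq:TS}
\begin{gathered}
\partial_t\rho+\Big(\frac29\xi_*^2e+v_*\Big)\cdot\nabla\rho=0,\qquad \rho(0,\cdot)=\rho_0,\\
-\Delta v_*+\nabla p=\rho e,\qquad \dv v_*=0,\qquad v_*(x)\to0\quad\text{as }|x|\to\infty,
\end{gathered}
\end{equation}
where $\xi_*$ is the limit of $\xi$. The second line amounts to $v_*=\Phi*(\rho e)$ with the Oseen tensor
\[
\Phi(x)=\frac1{8\pi}\Big(\frac{I}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]

\subsection{Outline of the proof}

Near a particle, $\nabla v$ has size $1/(NR^2)$, which need not be bounded. We remove this singularity by mollifying on a scale $\ell$ with $R+N^{-1/2}\ll\ell\ll N^{-1/3}$, and we add back the velocity of an isolated particle:
\[
b:=\tfrac29\xi^2e+v*\eta_\ell .
\]
The proof consists of three observations about this field.
\begin{enumerate}[label=(\roman*)]
\item If two sums of inverse distances are controlled, then $b$ is uniformly Lipschitz and $V_i=b(X_i)+O(\ell)$. Thus the particles follow the flow of $b$, with an error much smaller than their distances.
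\item The flow of $b$ preserves volume. Counting volumes therefore controls the two sums, to leading order with constants that do not depend on time. This closes the argument on every finite time interval, without reference to \eqref{eq:TS}.
\item By (i), the averages of $\rho_\eps$ are close to $\rho_0$ transported by $b$. Hence $b$ is almost a fixed point of the contraction that solves \eqref{eq:TS}, and so it is close to the fixed point.
\end{enumerate}

It is essential to mollify the true velocity. The proofs in \cite{Hof18,HS21} compare it with an explicit approximation, at the cost of an error of order $\phi$ that can exceed the particle distance. They therefore need a separate bound on $V_i-V_j$, which comes from an induction over the reflection series. Moreover, they control the particle distances with the help of the convergence to the limit, by an a posteriori continuation in \cite{Hof18} and by a coupled estimate with the Wasserstein distance in \cite{HS21}. Both steps disappear here. We also need no maximum modulus theorem, no Bogovski\u{\i} operator, no boundary regularity and no deformation of the fluid domain.

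Several ingredients are not new. The description of dipoles by orthogonal projections comes from \cite{Luk89,HV18,Hof18}, and Lemma \ref{lem:one} is a variant of \cite[Lemmas 5.1 and 5.2]{Hof18}. The Neumann series of the linear system \eqref{eq:system} is the method of reflections, although we only use a bound on its solution. Estimating singular sums by comparison with a bounded density is in the spirit of \cite{JO04,Hau09}, and spreading the initial particles over small balls appears in \cite{Mec19,HS21}. Section \ref{sec:macro} is a stability argument of Dobrushin type \cite{Dob79}; for the well-posedness of \eqref{eq:TS} see also \cite{Hof18,MS22}. Our contribution is to let the flow of the mollified true velocity carry the whole proof.

\subsection{Organization of the paper}

Section \ref{sec:ass} contains the hypotheses and the theorem. Sections \ref{sec:static}, \ref{sec:dist} and \ref{sec:conv} carry out (i), (ii) and (iii). Section \ref{sec:macro}, in which no particles occur, treats the limit equation.

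\section{Assumptions on the initial data and main theorem}\label{sec:ass}

The quantities $N$, $R$, $X^0$, $\phi$, $\xi$ depend on $\eps$, with $N\to\infty$ and $R\to0$ as $\eps\to0$. We mostly suppress this index. Writing $d_{\min}(X):=\min_{i\ne j}|X_i-X_j|$, we make the assumptions of \cite{Hof18}.

\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item\label{A1} There is $c_0>0$ such that $N d_{\min}(X^0)^3\ge c_0$ for all $\eps$.
\item\label{A2} $\phi\log N\to0$.
\item\label{A3} $\xi\to\xi_*\in[0,\infty)$.
\end{enumerate}

\begin{definition}
For $\delta>0$, tile $\IR^3$ up to a null set by open cubes of edge length $\delta$. Let $Q^x_\delta$ be the cube containing $x$, and put $h^\delta(x):=\fint_{Q_\delta^x}h$. The space $X_\beta$ consists of the functions $h$ with
\[
\|h\|_{X_\beta}:=\|(1+|x|^\beta)h\|_{L^\infty(\IR^3)}<\infty .
\]
\end{definition}

\begin{assumption}\label{ass:data}
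There are $\beta>2$, a function $\rho_0$ with $\rho_0,\nabla\rho_0\in X_\beta$, and $\delta=\delta_\eps\to0$ with $\delta\gg d_{\min}(X^0)$, such that $\rho_{\eps,0}:=\rho_\eps(0,\cdot)$ satisfies $\|\rho_{\eps,0}^\delta-\rho_0\|_{X_\beta}\to0$.
\end{assumption}

As in \cite[Section 9]{Hof18}, a \emph{classical solution} of \eqref{eq:TS} is a Lipschitz function $\rho$ with $\rho,\partial_t\rho,\nabla\rho\in L^\infty(0,T;X_\beta)$ that satisfies \eqref{eq:TS}, the transport equation holding almost everywhere.

\begin{theorem}\label{th:main}
Let \ref{A1}--\ref{A3} and Assumption \ref{ass:data} hold, and let $T>0$. Then \eqref{eq:TS} has a unique classical solution $\rho$ on $[0,T]$, and there are $\eps_0,C>0$ with the following property. For $\eps<\eps_0$, problem \eqref{eq:micro} has a unique solution up to time $T/\phi$, no collisions occur, and for every $\td\in[\delta,1]$,
\begin{equation}\label{eq:rate}
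\sup_{t\le T}\|\rho_\eps^{\td}(t)-\rho(t)\|_{X_\beta}
\le C\Big(\|\rho_{\eps,0}^\delta-\rho_0\|_{X_\beta}+\frac{\delta}{\td}+\td+\phi+|\xi^2-\xi_*^2|\Big).
\end{equation}
In particular, $\rho_\eps^{\td_\eps}\to\rho$ in $L^\infty(0,T;X_\beta)$ whenever $\td_\eps=n_\eps\delta_\eps\to0$ and $n_\eps\to\infty$.
\end{theorem}

\begin{notation}
Let $d:=(c_0/N)^{1/3}$, so that $d\le d_{\min}(X^0)$. Since $\phi\to0$, we have $R+N^{-1/2}\ll d$. We let $\ell$ be the geometric mean of these two lengths. Then
\begin{equation}\label{eq:ell}
R/\ell\to0,\qquad N\ell^2\to\infty,\qquad \ell/d\to0 .
\end{equation}
Throughout, $\eps$ is so small that $4R+N^{-1/2}\le\ell\le d\le\delta\le1$, $\phi\le1$ and $\xi\le\xi_*+1$.

We fix $0\le\eta\in C_c^\infty(B_1(0))$ with integral one, put $\eta_s:=s^{-3}\eta(\cdot/s)$ for $s>0$, and agree that $h*\eta_0:=h$. Constants $C$ never depend on $\eps$, $t$ or $\td$. In Section \ref{sec:static} they depend at most on $c_0$, $e$, $\xi_*$ and the order of a derivative. Later they may also depend on $T$, $\beta$ and $\rho_0$.
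\end{notation}

\section{Estimates for the mollified fluid velocity}\label{sec:static}

For $s\ge0$, the kernel $\Phi_s:=\Phi*\eta_s$ satisfies
\begin{align}
|\nabla^k\Phi_s(x)|&\le C(|x|+s)^{-1-k},\label{eq:kernel}\\
|\Phi_s(x)-\Phi_s(y)|&\le C|x-y|\big((|x|+s)^{-2}+(|y|+s)^{-2}\big).\label{eq:kernelLip}
\end{align}
The first bound is clear for $s\in\{0,1\}$ and follows in general by scaling. For the second, let $|x|\le|y|$. If $|x-y|\le\frac12(|x|+s)$, use the mean value theorem. Otherwise, bound $\Phi_s(x)$ and $\Phi_s(y)$ separately.

\subsection{A single particle}

Let $B:=B_R(0)$. Stokes' solution for a translating sphere is the field $U\in H$ given by $U(x):=\fint_{\partial B}\Phi(x-y)F\dd\mathcal H^2(y)$. It satisfies
\begin{equation}\label{eq:U}
\langle U,\psi\rangle=F\cdot\fint_{\partial B}\psi\quad\text{for all }\psi\in H,\qquad\quad U=\frac{F}{6\pi R}=\frac29\xi^2e\quad\text{in }B .
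\end{equation}
(The value in $B$ follows from $8\pi\Phi=(I\Delta-\nabla^2)|x|$ and $\fint_{\partial B}|x-y|\dd\mathcal H^2(y)=R+\frac{|x|^2}{3R}$ for $x\in B$.)

Let $D\subset H$, the space of \emph{dipoles}, be the orthogonal complement of the fields that are constant in $B$. We give it the norm $\|r\|_D:=R^{-3/2}\|\nabla r\|_{L^2}$ and denote by $\Pi$ the orthogonal projection onto $D$. Applying \eqref{eq:U} with an arbitrary vector in place of $F$, we see that
\begin{equation}\label{eq:mean}
\fint_{\partial B}r=0\qquad\text{for all }r\in D .
\end{equation}

\begin{lemma}\label{lem:one}
If $\psi\in H$ is smooth in $B_{2R}(0)$, then
\begin{equation}\label{eq:proj}
\|\Pi\psi\|_D\le C\|\nabla\psi\|_{L^\infty(B_{2R}(0))} .
\end{equation}
The field $U$ and all $r\in D$ are smooth in $\{|x|>3R\}$, and for $s\ge0$ and $|x|+s>3R$,
\begin{equation}\label{eq:decay}
|\nabla^k(U*\eta_s)(x)|\le\frac{C}{N(|x|+s)^{1+k}},\qquad
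|\nabla^k(r*\eta_s)(x)|\le\frac{CR^3\|r\|_D}{(|x|+s)^{2+k}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=\|\nabla\psi\|_{L^\infty(B_{2R}(0))}$ and $\tilde\psi:=\psi-\psi(0)$. Since $\dv\tilde\psi=0$, we have in $B_{2R}(0)$
\[
\tilde\psi=\curl P,\qquad P(x):=\int_0^1 t\,\tilde\psi(tx)\times x\dd t,\qquad |P|+R|\nabla P|\le CR^2M .
\]
Take $\zeta\in C_c^\infty(B_{2R}(0))$ with $\zeta=1$ in $B$ and $|\nabla^k\zeta|\le CR^{-k}$. The field $\varphi:=\curl(\zeta P)=\zeta\tilde\psi+\nabla\zeta\times P$ belongs to $H$, is supported in $B_{2R}(0)$, and satisfies $|\nabla\varphi|\le CM$. As $\psi-\varphi$ is constant in $B$, we have $\Pi\psi=\Pi\varphi$, and \eqref{eq:proj} follows.

If $|x|+s>3R$ and $|y|\le2R$, then $|x-y|+s\ge\frac13(|x|+s)$. So the bound for $U$ follows from \eqref{eq:kernel}. For $r$, let first $s>0$. Given a unit vector $a$ and a multi-index $\kappa$ of order $k$, the field $\psi(y):=(\partial^\kappa\Phi_s)(x-y)a$ solves the Stokes equations with the force $(\partial^\kappa\eta_s)(x-y)a$. Hence, by \eqref{eq:proj} and \eqref{eq:kernel},
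\[
a\cdot\partial^\kappa(r*\eta_s)(x)=\langle r,\psi\rangle=\langle r,\Pi\psi\rangle\le R^3\|r\|_D\|\Pi\psi\|_D\le\frac{CR^3\|r\|_D}{(|x|+s)^{2+k}} .
\]
Letting $s\to0$ gives the smoothness of $r$ and the case $s=0$.
\end{proof}

\subsection{Many particles}

\begin{definition}\label{def:adm}
For a configuration $X\in(\IR^3)^N$, put
\[
S_k:=\sup_{x\in\IR^3}\sum_{j}\frac1{(|x-X_j|+\ell)^k} .
\]
Let $\alpha:=48c_0^{-2/3}+2$, and let $\gamma>0$ be the absolute constant chosen in the next proof. We call $X$ \emph{admissible}, and write $X\in\cA$, if
\[
d_{\min}(X)>2\ell,\qquad S_2<\alpha N,\qquad R^3S_3<\gamma .
\]
\end{definition}

The set $\cA$ is open, because $d_{\min}$ and $S_k$ are Lipschitz functions of $X$.

\begin{proposition}\label{pro:static}
There is $L=L(c_0,e,\xi_*)$ with the following property. Let $X\in\cA$, let $v$ solve \eqref{eq:weak}, and let $\rho_\eps=\phi^{-1}\sum_i\chi_{B_i}$. Then the divergence free field $b:=\frac29\xi^2e+v*\eta_\ell$ satisfies
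\begin{gather}
\|b\|_{L^\infty}+\|\nabla b\|_{L^\infty}\le L,\qquad \max_i|b(X_i)-V_i(X)|\le L\ell,\label{eq:b}\\
\big\|b-\tfrac29\xi^2e-\Phi_\ell*(\rho_\eps e)\big\|_{L^\infty}\le C(\phi+R).\label{eq:bStokes}
\end{gather}
For fixed $\eps$, both $V(X)$ and $b\in L^\infty(\IR^3)$ are locally Lipschitz functions of $X\in\cA$.
\end{proposition}

\begin{proof}
\textit{Step 1. A formula for $v$.}
We look for $v$ in the form
\begin{equation}\label{eq:ansatz}
v=\sum_j v_j,\qquad v_j:=(U+r_j)(\cdot-X_j),\qquad r=(r_j)_j\in D^N,
\end{equation}
and write $w_i:=\sum_{j\ne i}v_j$ and $\|r\|:=\max_j\|r_j\|_D$. By \eqref{eq:U} and the definition of $D$, every such field satisfies the identity in \eqref{eq:weak}. It is constant in $B_i$ if and only if $\Pi[v(\cdot+X_i)]=0$. Since $\Pi U=0$ and $\Pi r_i=r_i$, we therefore have to solve
\begin{equation}\label{eq:system}
r_i=-\Pi[w_i(\cdot+X_i)]=-\sum_{j\ne i}\Pi\big[(U+r_j)(\cdot+X_i-X_j)\big],\qquad 1\le i\le N .
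\end{equation}
We write this as $r=f+Ar$, where $f$ collects the terms with $U$ and $A$ is linear.

For $x\in B_\ell(X_i)$ and $j\ne i$ we have $|x-X_j|>\ell\ge4R$, and thus $2|x-X_j|\ge|x-X_j|+\ell$. Summing \eqref{eq:decay} with $s=0$ and $k=1$ gives
\begin{equation}\label{eq:w}
\|\nabla w_i\|_{L^\infty(B_\ell(X_i))}\le CS_2/N+CR^3S_3\|r\|,
\end{equation}
where the two terms come from $U$ and from the $r_j$, respectively. By \eqref{eq:proj}, it follows that $\|f\|\le C$ and $\|A\|\le C'R^3S_3$ with an absolute constant $C'$. We choose $\gamma:=1/(2C')$. Then $\|A\|\le\frac12$, so $r=(1-A)^{-1}f$ solves \eqref{eq:system} and $\|r\|\le C$. Hence \eqref{eq:ansatz} is the solution of \eqref{eq:weak}. Averaging it over $\partial B_i$ and using \eqref{eq:U} and \eqref{eq:mean}, we obtain Fax\'en's law
\begin{equation}\label{eq:Faxen}
V_i=\frac29\xi^2e+\fint_{\partial B_i}w_i .
\end{equation}

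By \eqref{eq:proj} and \eqref{eq:decay} with $k=2$, the vector $f$ and the operator $A$ are locally Lipschitz in $X$. So $r$ is locally Lipschitz in $X$. The same follows for $V$ and $b$ from \eqref{eq:Faxen}, \eqref{eq:ansatz} and \eqref{eq:decay} with $k=0,1$.

\step{Step 2. Estimates for $b$.}
For $s=\ell$, estimate \eqref{eq:decay} holds at every point. Since $S_1\le(NS_2)^{1/2}\le CN$ and $R^3S_2\le\alpha\phi$, it gives
\[
|\nabla^k(v*\eta_\ell)|\le C\big(S_{1+k}/N+R^3S_{2+k}\big)\le C,\qquad k=0,1 .
\]
Next, by \eqref{eq:Faxen},
\[
b(X_i)-V_i=(v_i*\eta_\ell)(X_i)+\Big((w_i*\eta_\ell)(X_i)-\fint_{\partial B_i}w_i\Big).
\]
The first term is at most $C(N^{-1}\ell^{-1}+R^3\ell^{-2})\le C\ell$ by \eqref{eq:decay}. The second is a difference of two averages of $w_i$ within $B_\ell(X_i)$, so it is at most $C\ell$ by \eqref{eq:w}. This proves \eqref{eq:b}.

Finally, the dipoles contribute at most $CR^3S_2\le C\phi$ to $v*\eta_\ell$. Since $|B_j|e/\phi=F$, what remains of the left-hand side of \eqref{eq:bStokes} at a point $x$ is
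\[
\sum_j\Big(\fint_{\partial B_j}\Phi_\ell(x-\cdot)-\fint_{B_j}\Phi_\ell(x-\cdot)\Big)F .
\]
By \eqref{eq:kernelLip}, this is bounded by $CRS_2/N\le CR$.
\end{proof}

\section{Estimates for the particle distances}\label{sec:dist}

For $L>0$, let $\cB_L$ be the set of continuous fields $b\colon[0,T]\times\IR^3\to\IR^3$ such that every $b(t,\cdot)$ is divergence free, bounded by $L$ and $L$-Lipschitz. Put $\Lambda:=\exp(LT)$. The flow $\Psi_t$ of $b\in\cB_L$, with $\Psi_0=\mathrm{id}$, moves points by at most $LT$. By Liouville's theorem and Gronwall's inequality, each $\Psi=\Psi_t$ has the property that
\begin{equation}\label{eq:flow}
\Psi\text{ is a volume preserving bijection of $\IR^3$, and $\Psi$, $\Psi^{-1}$ are $\Lambda$-Lipschitz.}
\end{equation}
Gronwall's inequality also gives, for every $C^1$ curve $Y$,
\begin{equation}\label{eq:Gronwall}
|Y(t)-\Psi_t(Y(0))|\le\Lambda\int_0^t|\dot Y(s)-b(s,Y(s))|\dd s .
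\end{equation}

In this section and the next, $L$ is the constant from Proposition \ref{pro:static}. The point of the following lemma is that $\Lambda$ enters the bounds for $S_k$ only through terms that vanish in the limit.

\begin{lemma}\label{lem:count}
For all sufficiently small $\eps$, the following holds. If $\Psi$ satisfies \eqref{eq:flow} and $|X_i-\Psi(X_i^0)|\le\Lambda^2\ell$ for all $i$, then
\begin{equation}\label{eq:improved}
d_{\min}(X)\ge3\ell,\qquad S_2\le(\alpha-1)N,\qquad R^3S_3\le\gamma/2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell/d\to0$, we have $d_{\min}(X)\ge d/\Lambda-2\Lambda^2\ell\ge3\ell$ for small $\eps$.

The sets $\Psi(B_{d/2}(X_j^0))$ are disjoint and have the volume of a ball of radius $d/2$. The $j$-th of them lies within distance $\Lambda d/2+\Lambda^2\ell\le\Lambda d$ of $X_j$. Fix $x$ and number the particles by increasing distance from $x$. The first $m$ sets then lie in the ball of radius $|x-X_m|+\Lambda d$ about $x$. Comparing volumes, we find $m^{1/3}d/2\le|x-X_m|+\Lambda d$. Therefore $|x-X_m|\ge m^{1/3}d/4$ for $m\ge(4\Lambda)^3$, and
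\[
S_k\le\frac{(4\Lambda)^3}{\ell^k}+\Big(\frac4d\Big)^k\sum_{m=1}^Nm^{-k/3} .
\]
With $Nd^3=c_0$, this yields
\begin{equation}\label{eq:sums}
\frac{S_2}N\le\frac{(4\Lambda)^3}{N\ell^2}+48c_0^{-2/3},\qquad
R^3S_3\le\Big(\frac{4\Lambda R}{\ell}\Big)^3+\frac{64}{c_0}\,\phi\,(1+\log N).
\end{equation}
We conclude by \eqref{eq:ell} and \ref{A2}.
\end{proof}

\begin{proposition}\label{pro:dyn}
For small $\eps$, problem \eqref{eq:ODE} has a unique solution on $[0,T]$, and this solution stays in $\cA$. In particular, there are no collisions. The field $b_\eps(t,\cdot):=\frac29\xi^2e+v(t,\cdot)*\eta_\ell$ belongs to $\cB_L$, and its flow satisfies
\begin{equation}\label{eq:shadow}
|X_i(t)-\Psi_t(X_i^0)|\le\Lambda^2\ell\qquad\text{for all $i$ and all }t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:count} with $\Psi=\mathrm{id}$ shows that $X^0\in\cA$. On the open set $\cA$, the function $V$ is bounded and locally Lipschitz by Proposition \ref{pro:static}. So there is a unique maximal solution in $\cA$.

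As long as this solution exists and $t\le T$, the field $b_\eps$ has the properties that define $\cB_L$. Thus \eqref{eq:Gronwall} and \eqref{eq:b} give $|X_i(t)-\Psi_t(X_i^0)|\le\Lambda LT\ell\le\Lambda^2\ell$. By Lemma \ref{lem:count}, $X(t)$ satisfies \eqref{eq:improved}. Since $V$ is bounded, $X(t)$ stays in a compact subset of $\cA$. Hence the solution exists beyond time $T$.
\end{proof}

\section{Convergence to the macroscopic equation}\label{sec:conv}

For a field $b$ with flow $\Psi_t$, we define the transported density and the velocity that it generates,
\begin{equation}\label{eq:F}
\rho[b](t,\cdot):=\rho_0\circ\Psi_t^{-1},\qquad \cF(b)(t,\cdot):=\frac29\xi_*^2e+\Phi*\big(\rho[b](t,\cdot)\,e\big).
\end{equation}
Solving \eqref{eq:TS} means finding a fixed point of $\cF$. We will show that $b_\eps$ is almost one. We use without further mention that the weights $1+|x|^\beta$ at points a bounded distance apart are comparable, and that $\int h_1h_2^\delta=\int h_1^\delta h_2$.

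\begin{lemma}\label{lem:int}
For $h\in X_\beta$, $k\in\{1,2\}$ and every volume preserving homeomorphism $\Psi$ of $\IR^3$,
\[
\sup_x\int\frac{|h(y)|}{|x-\Psi(y)|^k}\dd y\le C_\beta\|h\|_{X_\beta} .
\]
In particular, $\|\Phi_s*h\|_{W^{1,\infty}}\le C\|h\|_{X_\beta}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
As $\beta>2$, there is $p\in(1,\frac32)$ with $p\beta>3$. The norms of $h\circ\Psi^{-1}$ in $L^p$ and $L^\infty$ equal those of $h$, so they are at most $C_\beta\|h\|_{X_\beta}$. The function $|z|^{-k}$ is integrable over the unit ball, and it lies in $L^{p'}$ outside this ball because $p'>3$. H\"older's inequality gives the first claim, and \eqref{eq:kernel}, \eqref{eq:kernelLip} then give the second.
\end{proof}

Let $\eps$ be small, let $\td\in[\delta,1]$, and abbreviate
\[
E:=\|\rho_{\eps,0}^\delta-\rho_0\|_{X_\beta}+\delta/\td+\td .
\]

\begin{lemma}\label{lem:density}
For all $t\le T$, we have $\|\rho_\eps^\td(t)-\rho[b_\eps](t)\|_{X_\beta}\le CE$.
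\end{lemma}

\begin{proof}
Let $\Psi:=\Psi_t$ be the flow map of $b_\eps$, and $\tau:=\rho_0\circ\Psi^{-1}$. The map defined by $\Theta(y):=y+X_i(t)-X_i^0$ for $y\in B_i(0)$ carries $\rho_{\eps,0}$ to $\rho_\eps(t)$. For $y\in B_i(0)$ and $y'\in Q^y_\delta$, \eqref{eq:shadow} and \eqref{eq:flow} give
\[
|\Theta(y)-\Psi(y')|\le R+\Lambda^2\ell+\Lambda(R+\sqrt3\,\delta)\le C_1\delta .
\]
Fix $x$, let $Q:=Q^x_\td$, and let $Q^\pm$ be the concentric open cubes of edge length $\td\pm2C_1\delta$, with $Q^-$ empty if this length is not positive. For $y$, $y'$ as above,
\[
\chi_{Q^-}(\Psi(y'))\le\chi_Q(\Theta(y))\le\chi_{Q^+}(\Psi(y')) .
\]
We average over $y'\in Q_\delta^y$ and integrate against $\rho_{\eps,0}(y)\dd y$. Since $\Psi$ preserves volume, the result is
\begin{equation}\label{eq:sandwich}
\frac1{|Q|}\int_{Q^-}\rho_{\eps,0}^\delta\circ\Psi^{-1}\le\rho_\eps^\td(t,x)\le\frac1{|Q|}\int_{Q^+}\rho_{\eps,0}^\delta\circ\Psi^{-1} .
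\end{equation}
For $z\in Q^+$, the points $\Psi^{-1}(z)$ and $\Psi^{-1}(x)$ are within $C\td$ of each other and within $C$ of $x$. Hence, for almost every $z\in Q^+$,
\[
(1+|x|^\beta)\,\big|\rho_{\eps,0}^\delta(\Psi^{-1}(z))-\tau(x)\big|\le C\|\rho_{\eps,0}^\delta-\rho_0\|_{X_\beta}+C\td\,\|\nabla\rho_0\|_{X_\beta} .
\]
Moreover, $\|\tau\|_{X_\beta}\le C$ and $\big||Q^\pm|/|Q|-1\big|\le C\delta/\td$. So both outer terms in \eqref{eq:sandwich} differ from $\tau(x)$ by at most $CE/(1+|x|^\beta)$.
\end{proof}

\begin{lemma}\label{lem:consistent}
We have $\|b_\eps-\cF(b_\eps)\|_{L^\infty([0,T]\times\IR^3)}\le C(E+\phi+|\xi^2-\xi_*^2|)$.
\end{lemma}

\begin{proof}
Fix $t$ and let $\tau:=\rho[b_\eps](t)$. By \eqref{eq:bStokes} and $R\le\ell\le\td\le E$, it suffices to bound
\[
\Phi_\ell*\rho_\eps-\Phi*\tau=\Phi_\ell*(\rho_\eps-\rho_\eps^\td)+\Phi_\ell*(\rho_\eps^\td-\tau)+(\Phi_\ell-\Phi)*\tau
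\]
by $CE$. The second term is at most $CE$ by Lemmas \ref{lem:int} and \ref{lem:density}. The third is at most $C\ell$, because $\Phi*\tau$ is $C$-Lipschitz. The first term, at a point $x$, equals
\[
\int\rho_\eps(y)\fint_{Q_\td^y}\big(\Phi_\ell(x-y)-\Phi_\ell(x-y')\big)\dd y'\dd y .
\]
By \eqref{eq:kernelLip} and the same two lemmas, its modulus is at most
\[
C\td\int\frac{\rho_\eps(y)+\rho_\eps^\td(y)}{(|x-y|+\ell)^2}\dd y\le C\td\Big(\frac{S_2}N+\|\rho_\eps^\td\|_{X_\beta}\Big)\le C\td(1+E)\le CE .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The assertions about \eqref{eq:micro} are those of Proposition \ref{pro:dyn} in the original time variable. Theorem \ref{th:macro} below provides the unique solution $\rho$ and gives
\[
\|\rho_\eps^\td(t)-\rho(t)\|_{X_\beta}\le\|\rho_\eps^\td(t)-\rho[b_\eps](t)\|_{X_\beta}+C\|b_\eps-\cF(b_\eps)\|_{L^\infty([0,T]\times\IR^3)} .
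\]
Now \eqref{eq:rate} follows from Lemmas \ref{lem:density} and \ref{lem:consistent}.
\end{proof}

\begin{remark}
Assumption \ref{A2} was used only to ensure $\phi\to0$ and to bound the last term in \eqref{eq:sums}. The theorem therefore remains true, for every $T$, under the weaker condition $\limsup\phi\log N<c_0\gamma/128$. No relation between $\delta$ and $\phi$ was needed, whereas the proof in \cite{Hof18} works with $\delta\gg\phi$ (see Remark 2.6 there).
\end{remark}

\section{Well-posedness and stability of the macroscopic equation}\label{sec:macro}

One contraction argument gives existence, uniqueness and the stability estimate used above. In this section $L>0$ is arbitrary, and $C$ may depend on it.

\begin{theorem}\label{th:macro}
Let $\rho_0,\nabla\rho_0\in X_\beta$ with $\beta>2$, and let $T>0$. Then \eqref{eq:TS} has a unique classical solution $\rho$ on $[0,T]$, and for all $b\in\cB_L$,
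\begin{equation}\label{eq:stab}
\sup_{t\le T}\|\rho[b](t)-\rho(t)\|_{X_\beta}\le C\|b-\cF(b)\|_{L^\infty([0,T]\times\IR^3)} .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1. The fixed point.}
Let $b,b'\in\cB_L$ have the flows $\Psi_t,\Psi'_t$. Then $\|\Psi_t-\Psi_{t'}\|_{L^\infty}\le L|t-t'|$, and by \eqref{eq:Gronwall},
\begin{equation}\label{eq:flows}
\|\Psi_t-\Psi_t'\|_{L^\infty}\le\Lambda\int_0^t\|b(s)-b'(s)\|_{L^\infty}\dd s .
\end{equation}
A change of variables gives $\cF(b)(t,x)=\frac29\xi_*^2e+\int\Phi(x-\Psi_t(y))e\,\rho_0(y)\dd y$. By \eqref{eq:kernel}, \eqref{eq:kernelLip} and Lemma \ref{lem:int}, there is $L_0>0$, independent of $L$, such that $|\cF(b)|\le L_0$ and
\begin{equation}\label{eq:FLip}
|\cF(b)(t,x)-\cF(b')(t',x')|\le L_0\big(|x-x'|+\|\Psi_t-\Psi'_{t'}\|_{L^\infty}\big).
\end{equation}
As $\cF(b)$ is divergence free, $\cF$ maps every $\cB_L$ into $\cB_{L_0}$. We may assume $L\ge L_0$. The set $\cB_L$ is complete for the norm
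\[
\|b\|_*:=\sup_{t\le T}\,\exp(-2L_0\Lambda t)\,\|b(t)\|_{L^\infty},
\]
and \eqref{eq:flows}, \eqref{eq:FLip} yield $\|\cF(b)-\cF(b')\|_*\le\frac12\|b-b'\|_*$. Hence $\cF$ has exactly one fixed point $b_*$ in $\cB_L$. It lies in $\cB_{L_0}$, so it does not depend on $L$, and
\begin{equation}\label{eq:residual}
\|b-b_*\|_*\le2\|b-\cF(b)\|_*\qquad\text{for all }b\in\cB_L .
\end{equation}

\step{Step 2. The density.}
Put $\rho:=\rho[b_*]$. By \eqref{eq:flow}, the points $\Psi_t^{-1}(x)$ and $(\Psi'_{t'})^{-1}(x')$ are at most $\Lambda(|x-x'|+\|\Psi_t-\Psi'_{t'}\|_{L^\infty})$ apart. If $|x-x'|\le1$, both lie within $LT+1$ of $x$. Therefore $\|\rho[b](t)\|_{X_\beta}\le C$ and, for $|x-x'|\le1$,
\[
(1+|x|^\beta)\,\big|\rho[b](t,x)-\rho[b'](t',x')\big|\le C\|\nabla\rho_0\|_{X_\beta}\big(|x-x'|+\|\Psi_t-\Psi'_{t'}\|_{L^\infty}\big).
\]
For $b=b'=b_*$, this shows that $\rho$ has the regularity of a classical solution. For $b'=b_*$ and $(t',x')=(t,x)$, together with \eqref{eq:flows} and \eqref{eq:residual}, it gives \eqref{eq:stab}.

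The change of variables $(t,x)\mapsto(t,\Psi_t(x))$ is bi-Lipschitz. So a Lipschitz function $h$ satisfies $\partial_th+b\cdot\nabla h=0$ almost everywhere if and only if it is constant along the flow of $b$. Since $b_*=\cF(b_*)$, it follows that $\rho$ solves \eqref{eq:TS}. Conversely, let $\tilde\rho$ be a classical solution. By Lemma \ref{lem:int}, the field $\tilde b:=\frac29\xi_*^2e+\Phi*(\tilde\rho e)$ belongs to some $\cB_L$. Then $\tilde\rho=\rho[\tilde b]$, and thus $\tilde b=\cF(\tilde b)$. Hence $\tilde b=b_*$ and $\tilde\rho=\rho$.
\end{proof}

\end{document}
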